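# An Uplink–Downlink Duality Framework for Gaussian Relay Networks and Its Application to Per-Antenna Constrained Joint Precoding and Compression Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we establish an exact uplink–downlink duality for Gaussian relay networks with arbitrary topology, arbitrary numbers of antennas, and arbitrary noiseless links. Specifically, we prove that, under a common total power budget, Gaussian distributed decode–forward (DDF) in the downlink and Gaussian noisy network coding (NNC) in the reversed network have the same rate region. For compressing relays, duality was previously known for two hops, single-antenna nodes, and separate coding and compression. We then apply the framework to joint precoding and compression design with per-antenna power constraints (PAPCs). When each relay has one transmit antenna, we show that the nonconvex optimization over all Gaussian DDF strategies has no duality gap. It can be solved to accuracy $\epsilon$ in time polynomial in the input length and $\ln(1/\epsilon)$. In particular, we globally solve the sum-rate problem for dirty-paper coding with multivariate fronthaul compression. In contrast, the network design problem is NP-hard under a total power constraint.

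## I. Background and Introduction

We study a network in which a central processor (CP), node $0$, sends independent messages to the nodes in $\mathcal N=\{1,\dots,n\}$ over the channel
$$
y_k=\sum_{j=0}^nH_{kj}x_j+z_k=:H_kx+z_k,\qquad k\in\mathcal N. \tag{1}
$$
Node $j$ has $t_j\ge0$ transmit antennas, node $k$ has $r_k\ge0$ receive antennas, $H_{kk}=0$, and the noises $z_k\sim\mathcal{CN}(0,I)$ are independent. There is also a noiseless link of capacity $C_{jk}\ge0$ from $j$ to $k$. Every node may relay, and a pure relay has message rate zero.

We call this network the *downlink*. Its *uplink* is obtained by reversing all links. There, node $j$ receives $\sum_kH_{kj}^\dagger\tilde x_k+\tilde z_j$ with unit noise, and all messages go to the CP.

Model (1) contains the multi-antenna broadcast channel. It also contains the cooperative cellular network, in which the CP feeds base stations (BSs) through finite fronthaul links. For that network, Fan, Jiang, and Liu [1] globally solved the joint beamforming and compression problem (JBCP) with PAPCs. Their formulation fixes the users' targets, the compression order, and a linear precoder, and their method rests on the duality in [2].

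The general coding schemes behind this architecture are DDF [3] for the downlink and NNC [4] for the uplink. Both apply to every topology and approach capacity within a gap independent of the channel gains. We ask whether these two schemes are exactly dual, and whether the best Gaussian DDF strategy can be computed.

### A. Prior Works

**Uplink–downlink duality.** For one hop, the dirty-paper coding (DPC) region equals the capacity region of the dual multiple-access channel [5], [6]. The work [7] extended this to PAPCs, and [8] treated amplify-and-forward relays.

The closest work is [2]. It proved duality for two-hop networks with single-antenna users and BSs, where the BS signals are compressed independently or successively. As noted in [2], these strategies are simplified versions of NNC and DDF that separate coding from compression. The structural analogy between NNC and DDF was pointed out in [3]. To our knowledge, equality of their rate regions has not been established, even for two hops.

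**Joint precoding and compression design.** The work [9] formulated rate maximization with multivariate compression, which has one nonconvex constraint for every subset of BSs, and computed stationary points. Global solutions were obtained in [10] and [1] for linear beamforming with given targets and a given order. In the two-hop uplink, quantizer design is convex once the input covariances are fixed [11]. In the two-hop downlink, [12] and [13] obtained constant-gap guarantees from particular Gaussian strategies. Table I compares the exact results.

**Table I. Exact results on duality and downlink design.**

| Literature | Network | Scheme | Duality | Design with power budgets per antenna or BS |
|---|---|---|---|---|
| [5]–[7] | one hop, multi-antenna | DPC | yes | global |
| [9] | two hops, multi-antenna | multivariate compression | – | stationary point |
| [1], [2], [10] | two hops, single-antenna | successive compression | yes | global (linear, fixed order and targets) |
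| This work | arbitrary, multi-antenna | all Gaussian DDF strategies | yes | global (one transmit antenna per relay) |

### B. Our Contributions

- *A Duality Framework for Relay Networks.* We prove that the Gaussian DDF and NNC regions coincide for every network (1) under a total power constraint (Theorem 1). No time sharing is needed.
- *Application to the JBCP with PAPCs.* With one transmit antenna per relay, we show that the Gaussian DDF region is convex and give a minimax formula for it. Rate feasibility, weighted sum-rate maximization, and max-min rate optimization are all solvable in polynomial time (Theorem 2). This yields a global algorithm for the DPC sum-rate version of the problem in [9] (Theorem 3). The PAPCs are the source of this tractability: with a total power budget, the network design problem is NP-hard (Proposition 2).

The proofs use several known ideas. These are the log-determinant bound behind the weighted MMSE method [14], the Lovász extension [15], and the fixed point argument for market equilibria [16].

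*Notations.* Rates are in nats. For jointly Gaussian vectors, let $\ell(a\mid b)=\ln\det\operatorname{Cov}(a\mid b)$, with value zero if $a$ is empty. This quantity obeys the chain rule and does not increase under conditioning.

For $T\subseteq\mathcal N$, let $R(T)=\sum_{k\in T}R_k$, let $1_T$ be the indicator vector, and let $T^c=\{0,\dots,n\}\setminus T$. Set subscripts denote subvectors, submatrices, or block-diagonal matrices. For a set function $F$ with $F(\emptyset)=0$, the Lovász extension is
$$
\widehat F(\theta)=\int_0^\infty F(T_\tau)\,d\tau,\qquad T_\tau=\{k:\theta_k>\tau\},\quad\theta\in\mathbb R^n_+. \tag{2}
$$
It is positively homogeneous and satisfies $\widehat F(1_T)=F(T)$. If $F$ is submodular, then $\widehat F$ is convex [15] and hence subadditive.

## II. Duality Framework

We define the two rate regions in Section II-A, develop the main tools in Section II-B, and state the duality in Section II-C.

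### A. Strategies and Rate Regions

Let $c(T)=\sum_{j\in T^c,\,k\in T}C_{jk}$. This function is nonnegative and submodular.

A *downlink strategy* is a zero-mean proper Gaussian vector $w=(w_0,\dots,w_n)$, independent of the noises, with $\operatorname{Cov}(w_{\mathcal N})\succ0$. Here $w_0=x_0$ and $w_k=(x_k,u_k)$, where the auxiliary vector $u_k$ has any dimension $s_k\ge0$. Its power is $\mathbb E\|x\|^2$, and its cut function is
$$
f(T)=c(T)+\ell(w_T)-\sum_{k\in T}\big[\ell(x_k)+\ell(u_k\mid x_k,y_k)\big]. \tag{3}
$$
Equivalently, $f(T)$ is $c(T)+\sum_{k\in T}I(u_k;y_k\mid x_k)$ minus the total correlation of $(w_k)_{k\in T}$. The function $f$ is submodular.

Nonsingularity costs nothing. A singular law with finite total correlation is a limit of strategies: delete redundant coordinates of $u_k$, and add vanishing independent noise on the null space of $\operatorname{Cov}(x_k)$.

An *uplink strategy* consists of $r_k\times r_k$ input covariances $\Sigma_k\succeq0$ and $t_k\times t_k$ quantization covariances $Q_k\succ0$, for $k\in\mathcal N$. Its power is $\sum_k\operatorname{tr}\Sigma_k$. With $N_0=I$ and $N_k=I+Q_k$, its cut function is
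$$
g(T)=c(T)+J(T)-\sum_{k\in T}\ln\det(N_kQ_k^{-1}), \tag{4}
$$
where
$$
J(T)=\ln\det\big(I+\Sigma_TH_{T,T^c}N_{T^c}^{-1}H_{T,T^c}^\dagger\big). \tag{5}
$$

We use the following coding theorems, with independent uniform symbols on the noiseless links. DDF achieves $R\ge0$ in the downlink if $R(T)<f(T)$ for every $T$ with $R(T)>0$ [3]. NNC achieves $R$ in the uplink under the same condition with $g$ [4].

Define the *deficit* of a strategy at $R$ as
$$
\max_{T\subseteq\mathcal N}\{R(T)-f(T)\}\ \ge0, \tag{6}
$$
and likewise with $g$. Let $\mathcal R^{\rm dl}(P)$ be the set of $R\ge0$ at which downlink strategies of power at most $P$ have arbitrarily small deficit. Define $\mathcal R^{\rm ul}(P)$ in the same way.

If the deficit is below $\epsilon$, then $(R-\epsilon1_{\mathcal N})^+$ satisfies the conditions of the coding theorems. The next lemma gives the converse, by discarding unhelpful relays as in [17].

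**Lemma 1.** *If a strategy satisfies every cut inequality with $R(T)>0$, then $R$ belongs to the corresponding region. In the downlink, this also holds with per-antenna budgets.*

*Proof:* See Appendix A. ∎

Thus the two regions are the closures of the rate sets that DDF and NNC guarantee with Gaussian distributions.

### B. A Reference Gaussian Vector

Fix any matrices $N_j\succ0$ and $D_k\in\mathbb C^{s_k\times r_k}$. Put $\Sigma_k=D_k^\dagger D_k$ and $d_k=t_k+s_k$. Let $w^\circ$ have density proportional to $e^{-q(w)}$, where
$$
q(w)=\sum_{j=0}^nx_j^\dagger N_jx_j+\sum_{k=1}^n\|u_k-D_kH_kx\|^2 .
$$
The vectors $x_j^\circ\sim\mathcal{CN}(0,N_j^{-1})$ are independent, and $u_k^\circ$ is $D_kH_kx^\circ$ plus independent unit noise. The chain rule gives
$$
\ell(w_T^\circ)=J(T)-\sum_{k\in T}\ln\det N_k. \tag{7}
$$
In particular, $g$ is submodular. For $\theta\in\mathbb R_+^n$, define
$$
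K_\theta=\int_0^\infty\operatorname{Cov}\big(\mathbb E[w^\circ\mid w^\circ_{T_\tau}]\big)\,d\tau, \tag{8}
$$
which is continuous in $\theta$. For $\theta>0$ and a downlink strategy $w$, let
$$
\Delta(T)=\ell(w_T)-\ell(w_T^\circ)-\sum_{k\in T}d_k\ln\theta_k .
$$

**Lemma 2.** *Let $\theta>0$.*

*(i) Every downlink strategy satisfies $\widehat\Delta(\theta)\le\mathbb E\,q(w)-\sum_kd_k\theta_k$.*

*(ii) The vector $w\sim\mathcal{CN}(0,K_\theta)$ is a strategy. It satisfies $\mathbb E\,q(w)=\sum_kd_k\theta_k$ and $\Delta(T)\ge0$ for every $T\subseteq\mathcal N$. In particular, it attains equality in (i).*

*Proof:* Relabel the nodes so that $\theta_1\ge\dots\ge\theta_n$, and place $w_0$ last. Let $\Gamma$ be the lower triangular Cholesky factor of $\operatorname{Cov}(w^\circ)$, and let $\xi=\Gamma^{-1}w$. Then $q(w)=\|\xi\|^2$. We use the inequality
$$
\ln\det A\le d\ln\vartheta+\operatorname{tr}A/\vartheta-d, \tag{9}
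$$
valid for $\vartheta>0$ and $d\times d$ matrices $A\succ0$, with equality at $A=\vartheta I$.

(i) For $T=\{1,\dots,i\}$, triangularity gives $\ell(w_T)-\ell(w_T^\circ)=\ell(\xi_T)\le\sum_{k\in T}\ell(\xi_k)$. By (9),
$$
\Delta(T)\le\sum_{k\in T}\big(\mathbb E\|\xi_k\|^2/\theta_k-d_k\big).
$$
Every $T_\tau$ has this form. Integrating over $\tau$ proves (i).

(ii) From (8), $K_\theta=\Gamma\Lambda\Gamma^\dagger$ with $\Lambda=\operatorname{Diag}(\theta_1I,\dots,\theta_nI,0)$. Hence $\mathbb E\,q(w)=\operatorname{tr}\Lambda$. The Cauchy–Binet formula gives
$$
\det\operatorname{Cov}(w_T)=\sum_{E}|\det\Gamma_{T,E}|^2\prod_{i\in E}\Lambda_{ii},
$$
where $E$ ranges over column sets of size $\sum_{k\in T}d_k$. A nonzero minor matches each of its rows to a column of no larger index. Since the diagonal of $\Lambda$ is nonincreasing, the corresponding product is at least $\prod_{k\in T}\theta_k^{d_k}$. The squared minors sum to $\det\operatorname{Cov}(w_T^\circ)$, so $\Delta(T)\ge0$. ∎

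Part (ii) is the central point. The covariance $K_\theta$ is built from at most $n$ nested cuts, but it controls all $2^n$ cuts.

**Lemma 3.** *Let $N_0=I$, $N_k=I+Q_k$, and $\theta>0$. For a downlink strategy, put $e_k=\mathbb E\big[x_k^\dagger Q_kx_k+\|u_k-D_kH_kx\|^2\big]$. Then*
$$
\mathbb E\,q(w)=\mathbb E\|x\|^2+\sum_ke_k \tag{10}
$$
*and*
$$
f(T)\ge g(T)+\Delta(T)-\sum_{k\in T}\Big(\frac{e_k+\operatorname{tr}\Sigma_k}{\theta_k}-d_k\Big). \tag{11}
$$
*Equality holds in (11) if, for every $k$, $Q_k=\theta_k\operatorname{Cov}(x_k)^{-1}$ and $u_k-D_ky_k\sim\mathcal{CN}(0,\theta_kI)$ is independent of $(x_k,y_k)$.*

*Proof:* Equation (10) follows from the definitions. Next, $\ell(u_k\mid x_k,y_k)\le\ell(u_k-D_ky_k)$, and
$$
\mathbb E\|u_k-D_ky_k\|^2=\mathbb E\|u_k-D_kH_kx\|^2+\operatorname{tr}\Sigma_k. \tag{12}
$$
Applying (9) to the covariances of $Q_k^{1/2}x_k$ and $u_k-D_ky_k$ yields
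$$
\ell(x_k)+\ell(u_k\mid x_k,y_k)\le d_k\ln\theta_k-\ln\det Q_k+\frac{e_k+\operatorname{tr}\Sigma_k}{\theta_k}-d_k,
$$
with equality under the stated conditions. Substituting into (3) and using (4) and (7) gives (11). ∎

The equality conditions can always be met. Replacing $u_k$ by $A_ku_k+B_kx_k$, with $A_k$ invertible, does not change $f$. By regressing $u_k$ on $(x_k,y_k)$ and whitening the error, we can therefore *normalize* any strategy so that
$$
u_k-\bar D_ky_k\sim\mathcal{CN}(0,I)\ \text{ is independent of }(x_k,y_k) \tag{13}
$$
for some $\bar D_k$. It then suffices to multiply $u_k$ and $\bar D_k$ by $\sqrt{\theta_k}$.

### C. The Duality Theorem

**Theorem 1 (Network Uplink–Downlink Duality).** *For every network (1) and every $P>0$,*
$$
\mathcal R^{\rm dl}(P)=\mathcal R^{\rm ul}(P).
$$

*Proof:* See Appendix B. ∎

Without relays or noiseless links, (3) is Marton's bound with Gaussian auxiliaries and (4) describes the multiple-access capacity region. This is the setting of [5], [6]. Theorem 1 also covers multi-antenna relays, direct links, cycles, and wired or wireless multihop fronthaul.

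## III. JBCP Application

We formulate the design problem and its dual in Section III-A and solve it in Section III-B. Section III-C specializes the result to cooperative cellular networks, and Section III-D treats a total power budget.

### A. Problem Formulation and Lagrangian Dual

**Assumption 1.** The CP has no antennas, and $t_k\le1$ for every $k\in\mathcal N$.

This assumption holds in [1]. The topology and the numbers of receive antennas remain arbitrary. Let $\mathcal M=\{k:t_k=1\}$. The PAPCs are $\mathbb E|x_m|^2\le P_m$ for $m\in\mathcal M$, where $P_m>0$. Given rate targets $R\ge0$, we consider
$$
v(R)=\inf_{w}\ \max_{T\subseteq\mathcal N}\{R(T)-f(T)\}\quad\text{s.t.}\quad\mathbb E|x_m|^2\le P_m,\ \ m\in\mathcal M. \tag{14}
$$
The Gaussian DDF region under the PAPCs is $\mathcal R^{\rm pa}=\{R\ge0:v(R)=0\}$. Problem (14) involves exponentially many differences of log-determinants.

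For $\theta>0$ and $\rho\ge0$, define
$$
\begin{aligned}
L_\rho(\theta;\Sigma,N)={}&\widehat c(\theta)+\widehat J(\theta)+\sum_{m\in\mathcal M}\Big(N_mP_m-\theta_m-\theta_m\ln\frac{N_mP_m}{\theta_m}\Big)\\
&-\sum_{k\in\mathcal N}\Big(\operatorname{tr}\Sigma_k+\frac{\rho\|\Sigma_k\|_F^2}{\theta_k}\Big).
\end{aligned} \tag{15}
$$
Here $J$ is given by (5), and $\Sigma_k\succeq0$ and $N_m>0$ are free variables. The function $L_\rho$ contains at most $n$ log-determinants, each concave in $\Sigma$ and convex in $N$. Let
$$
\phi_\rho(\theta)=\max_{\Sigma\succeq0}\ \min_{N>0}\ L_\rho(\theta;\Sigma,N). \tag{16}
$$

**Proposition 1.** *Suppose that Assumption 1 holds, $\theta>0$, and $\rho\ge0$.*

*(i) Problem (16) has a saddle point, which is unique if $\rho>0$. Every saddle point satisfies*
$$
\operatorname{tr}\Sigma_k\le r_k\theta_k,\qquad\theta_m\le N_mP_m\le\|\theta\|_\infty. \tag{17}
$$

*(ii) Form $K_\theta$ from a saddle point, with $D_k=\Sigma_k^{1/2}$. Then $\mathcal{CN}(0,K_\theta)$ meets every PAPC with equality.*

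*(iii) The function $\phi_\rho$ is convex and positively homogeneous. Moreover, $\phi_0(\theta)$ is the maximum of $\widehat f(\theta)$ over all strategies satisfying the PAPCs.*

*Proof:* See Appendix C. ∎

For example, take one BS with budget $P$ and fronthaul capacity $C$, and one user with unit gain. Give the user weight $1$ and the BS weight $Pe^{-C}/(1+Pe^{-C})$. Then $\phi_0=\ln\frac{1+P}{1+Pe^{-C}}$, the familiar rate of a compressing relay.

### B. A Polynomial-Time Algorithm for Problem (14)

As in [1], the algorithm solves a convex outer problem whose objective is evaluated inexactly through a subproblem.

> **Algorithm 1: Global Design under PAPCs**
>
> 1. Input $R\ge0$ and $\epsilon\in(0,1)$. With $r=\sum_kr_k$, set
> $$\delta=\frac{\epsilon}{5(1+R(\mathcal N)+c(\mathcal N))},\qquad\rho=\frac{\epsilon}{10(1+r^2)},\qquad\eta=\frac{(\epsilon/5)^3}{\kappa^2},$$
> where $\kappa$ is given by Lemma 4 in Appendix D.
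> 2. Minimize $\psi(\theta)=\phi_\rho(\theta)-\theta^{\mathsf T}R$ over $\Theta=[\delta,1+\delta]^n$ to accuracy $\eta$.
> 3. Compute the saddle point of (16) at the resulting $\theta$.
> 4. Return the strategy $\mathcal{CN}(0,K_\theta)$.

Below, the data are rational. "Polynomial time" means polynomial in their bit length and $\ln(1/\epsilon)$.

**Theorem 2 (Hidden Convexity and Complexity).** *Suppose that Assumption 1 holds.*

*(i) For every $R\ge0$,*
$$
v(R)=\sup_{\theta\in(0,1]^n}\{\theta^{\mathsf T}R-\phi_0(\theta)\}. \tag{18}
$$
*Hence $\mathcal R^{\rm pa}=\{R\ge0:\theta^{\mathsf T}R\le\phi_0(\theta)\text{ for all }\theta>0\}$, and this region is convex.*

*(ii) Algorithm 1 can be implemented in polynomial time. It returns a strategy that satisfies the PAPCs and has deficit at most $v(R)+\epsilon$.*

*(iii) Let $U$ be a concave, polynomial-time computable utility on $\mathbb R^n_+$ with a given Lipschitz constant. Then an $\epsilon$-optimal solution of $\max_{R\in\mathcal R^{\rm pa}}U(R)$, and a strategy supporting it, can be found in polynomial time.*

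*Proof:* See Appendix D. ∎

Part (iii) covers every weighted sum rate and the minimum rate over the users. The output is a single Gaussian strategy, without time sharing.

### C. DPC with Multivariate Compression

DDF encodes the messages and the fronthaul signals jointly. We now show that, for the sum rate in the cooperative cellular network, the separate architecture of [9] attains the same optimum. An uplink counterpart appears in [11], and [12] proved a constant-gap result for the downlink.

Let $\mathcal N=\mathcal M\cup\mathcal K$. The single-antenna BSs in $\mathcal M$ only transmit, and the users in $\mathcal K$ only receive. The only noiseless links go from the CP to the BSs, with capacities $C_m>0$.

The CP forms $x=\sum_kV_k^{1/2}b_k+e$, where the $b_k$ are independent standard Gaussian vectors and $e\sim\mathcal{CN}(0,\Omega)$ is independent compression noise. Let $\mathrm{PW}_m$ be the $m$-th diagonal entry of $\sum_kV_k+\Omega$. The design problem is
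$$
\begin{aligned}
\sup_{V_k\succeq0,\ \Omega\succ0}\ \ &\sum_{k\in\mathcal K}\ln\frac{\det\big(I+H_k(\sum_{j\ge k}V_j+\Omega)H_k^\dagger\big)}{\det\big(I+H_k(\sum_{j>k}V_j+\Omega)H_k^\dagger\big)}\\
\text{s.t.}\ \ &\sum_{m\in S}\ln\mathrm{PW}_m-\ln\det\Omega_{S,S}\le\sum_{m\in S}C_m,\quad S\subseteq\mathcal M,\\
&\mathrm{PW}_m\le P_m,\quad m\in\mathcal M.
\end{aligned} \tag{19}
$$
Successive compression in any order satisfies these subset constraints, and DPC rates dominate linear beamforming rates. Hence the optimum of (19) is at least the sum rate of every design in [1], for every compression order.

**Theorem 3.** *The optimal value of (19) equals $\max_{R\in\mathcal R^{\rm pa}}R(\mathcal K)$. A feasible $\epsilon$-optimal solution of (19) can be computed in polynomial time.*

*Proof:* See Appendix E. ∎

### D. Comparison with a Total Power Constraint

In [1] and [7], PAPCs are a complication added to an easier total power problem. For general networks, the situation is reversed.

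**Proposition 2.** *Under Assumption 1, it is NP-hard to compute the largest rate of a single user in $\mathcal R^{\rm dl}(P)$ to additive accuracy $\epsilon$. This holds even if $1/\epsilon$ and all numerators and denominators in the data are polynomially bounded.*

*Proof:* See Appendix F. ∎

## IV. Conclusion

We have proved that Gaussian DDF and Gaussian NNC are exactly dual in every relay network. Under PAPCs, the same construction gives a convex description of the downlink region and a polynomial-time global design algorithm.

These results concern Gaussian strategies for the two schemes and do not determine the capacity region. The algorithm permits nonlinear precoding, so it does not maximize the rate over linear beamformers alone. Its complexity bound uses the ellipsoid method, and we have not tested it numerically. Natural next steps are an inexact first-order implementation in the spirit of [1], and PAPCs at relays with several transmit antennas.

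## Appendix A: Proof of Lemma 1

Let $A$ minimize $f(T)-R(T)$. If the minimum is zero, the deficit is zero. Otherwise $R(A)=0$, and
$$
f(T\cup A)-f(A)\ge R(T)\quad\text{for all }T.
$$
We also have $c(T)\ge c(T\cup A)-c(A)$. Write $T'=T\setminus A$.

In the downlink, condition on $w_A=0$, which increases no antenna's power. For $k\in A$, delete $u_k$ and let $x_k$ be independent noise of vanishing power. A vanishing rescaling of $x$ preserves the budgets. The new cut function tends to
$$
c(T)+\ell(w_{T'}\mid w_A)-\sum_{k\in T'}\big[\ell(x_k\mid w_A)+\ell(u_k\mid x_k,y_k,w_A)\big],
$$
which is at least $f(T\cup A)-f(A)$.

In the uplink, define $A$ using $g$. For $k\in A$, set $\Sigma_k=0$ and let $Q_k\to\infty$. By (7), the original cut function is $g(T)=c(T)+\ell(w^\circ_T)+\sum_{k\in T}\ln\det Q_k$. The new one tends to
$$
c(T)+\ell(w^\circ_{T'}\mid x^\circ_A)+\sum_{k\in T'}\ln\det Q_k\ \ge\ g(T\cup A)-g(A).
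$$
In both cases the deficit tends to zero. ∎

## Appendix B: Proof of Theorem 1

Each inclusion uses a fixed point to select the weights $\theta$.

### A. From the Uplink to the Downlink

Take an uplink strategy and $\epsilon>0$. By continuity of $g$, we may assume that its power is less than $P$. Choose numbers $\pi_k>\operatorname{tr}\Sigma_k$ with $\sum_k\pi_k=P$.

Set $D_k=\Sigma_k^{1/2}$, and let $e_k(\theta)\ge0$ be the quantity in Lemma 3 for $w\sim\mathcal{CN}(0,K_\theta)$. It is continuous on $\mathbb R^n_+$. By Lemma 2(ii), (10), and continuity,
$$
\sum_ke_k(\theta)+\mathbb E\|x\|^2=\sum_kd_k\theta_k. \tag{20}
$$

Let $d=\max_kd_k$ and $B=P(d+\epsilon)/\epsilon$. On the simplex $\{\theta\ge0:\sum_k(d_k+\epsilon)\theta_k\le B\}$, consider the continuous map
$$
\theta'_k=\frac{e_k(\theta)+\pi_k}{d_k+\epsilon}.
$$
It maps the simplex into itself, since (20) gives
$$
\sum_k(d_k+\epsilon)\theta_k'\le\frac{d}{d+\epsilon}B+P=B.
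$$
By Brouwer's theorem it has a fixed point $\theta$, and $\theta>0$ because every $\pi_k>0$.

Summing the fixed point equations and using (20) gives $\mathbb E\|x\|^2=P-\epsilon\sum_k\theta_k\le P$. The same equations give $(e_k+\operatorname{tr}\Sigma_k)/\theta_k-d_k\le\epsilon$. Lemma 2(ii) and (11) now yield
$$
f(T)\ge g(T)-n\epsilon\quad\text{for all }T.
$$
Hence $\mathcal R^{\rm ul}(P)\subseteq\mathcal R^{\rm dl}(P)$.

### B. From the Downlink to the Uplink

Take a downlink strategy with power at most $P$ and deficit at most $\epsilon$ at $R\ge0$. Normalize it as in (13).

If all $\bar D_k$ vanish, then $f(T)=c(T)+\ell(w_T)-\sum_{k\in T}\ell(w_k)\le c(T)$. The uplink strategies with $\Sigma_k=0$ and $Q_k\to\infty$ then suffice. So assume that some $\bar D_k\ne0$.

For $\theta>0$, let $g_\theta$ be the cut function of the uplink strategy
$$
\Sigma_k=\theta_k\bar D_k^\dagger\bar D_k,\qquad Q_k=\theta_k\operatorname{Cov}(x_k)^{-1}.
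$$
After multiplying $u_k$ and $\bar D_k$ by $\sqrt{\theta_k}$, equality holds in (11). Integrate it over the level sets of $\theta$, and apply Lemma 2(i) and (10). This gives
$$
\widehat f(\theta)\le\widehat g_\theta(\theta)+\mathbb E\|x\|^2-\sum_k\operatorname{tr}\Sigma_k. \tag{21}
$$

For a probability distribution $\pi$ on the nonempty subsets of $\mathcal N$, put
$$
\theta(\pi)=\sigma\Big(\sum_T\pi_T1_T+\epsilon1_{\mathcal N}\Big),
$$
where $\sigma>0$ is chosen so that $\sum_k\operatorname{tr}\Sigma_k=P$. Then $\theta(\pi)$ is positive and continuous in $\pi$.

Map $\pi$ to the set of distributions supported on the minimizers of $g_{\theta(\pi)}(T)-R(T)$ over nonempty $T$. This correspondence has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point $\pi$. Write $\theta=\theta(\pi)$, and let $\mu$ be the corresponding minimum.

We have $g_\theta(\mathcal N)\le G:=c(\mathcal N)+P\|H_{\mathcal N,0}\|^2$. The deficit bound, (21), and subadditivity give, in this order,
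$$
-\epsilon\sigma(1+\epsilon)\le\widehat f(\theta)-\theta^{\mathsf T}R\le\widehat g_\theta(\theta)-\theta^{\mathsf T}R\le\sigma(\mu+\epsilon G).
$$
Thus this uplink strategy has power $P$ and deficit at most $\epsilon(1+\epsilon+G)$. Since $G$ depends only on the network and $P$, we obtain $\mathcal R^{\rm dl}(P)\subseteq\mathcal R^{\rm ul}(P)$. ∎

## Appendix C: Proof of Proposition 1

*Part (i).* The function $e^{J(T)}$ is affine in $1/N_m$ with nonnegative coefficients, and it does not depend on $N_m$ if $m\in T$. Therefore
$$
N_mP_m-\|\theta\|_\infty\le N_m\frac{\partial L_\rho}{\partial N_m}\le N_mP_m-\theta_m.
$$
If $\Sigma_k$ is replaced by $a\Sigma_k$, then $e^{J(T)}$ is a polynomial in $a$ with nonnegative coefficients. Its degree is at most $r_k$, and is zero if $k\notin T$. So the derivative of $L_\rho$ at $a=1$ is at most $r_k\theta_k-\operatorname{tr}\Sigma_k$.

It follows that, for any value of the other variable, minimizers in $N$ and maximizers in $\Sigma$ exist and satisfy (17). The minimax theorem on the compact set (17) therefore gives a saddle point of the unrestricted problem. For $\rho>0$, it is unique by strict concavity and convexity.

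*An identity.* Let $\zeta$ consist of a strategy $w$ satisfying the PAPCs and arbitrary matrices $\bar D_k$. Define the submodular function
$$
\begin{aligned}
f_\zeta(T)={}&c(T)+\ell(w_T)-\sum_{m\in T\cap\mathcal M}\ln P_m\\
&-\sum_{k\in T}\Big(\mathbb E\|u_k-\bar D_ky_k\|^2-s_k+\rho\|\bar D_k^\dagger\bar D_k\|_F^2\Big).
\end{aligned} \tag{22}
$$
By (9), $f_\zeta\le f$.

Let $w'$ be $w$ with each $u_k$ multiplied by $\sqrt{\theta_k}$. Put $D_k=\sqrt{\theta_k}\bar D_k$ and $\Sigma_k=D_k^\dagger D_k$. For any $N>0$, let $Z(N)\ge0$ be the slack in Lemma 2(i) for $w'$. By (7),
$$
\int_0^\infty\ell(w_{T_\tau})\,d\tau=\widehat J(\theta)-\sum_m\theta_m\ln\frac{N_m}{\theta_m}+\mathbb E\,q(w')-\sum_kd_k\theta_k-Z(N).
$$
By (12),
$$
\mathbb E\,q(w')=\sum_mN_m\mathbb E|x_m|^2+\sum_k\big(\theta_k\mathbb E\|u_k-\bar D_ky_k\|^2-\operatorname{tr}\Sigma_k\big).
$$
Substituting both into the Lovász extension of (22) gives
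$$
\widehat f_\zeta(\theta)+Z(N)=L_\rho(\theta;\Sigma,N)+\sum_mN_m\big(\mathbb E|x_m|^2-P_m\big). \tag{23}
$$
The derivation of (23) does not use the PAPCs. When they hold, it implies $\widehat f_\zeta(\theta)\le\min_NL_\rho(\theta;\Sigma,N)\le\phi_\rho(\theta)$.

*Part (ii).* Take a saddle point $(\Sigma^*,N^*)$. Set $D_k=(\Sigma_k^*)^{1/2}$ and $w'\sim\mathcal{CN}(0,K_\theta)$, and let $\zeta(\theta)$ be obtained by undoing the scaling above. Lemma 2(ii) gives $Z(N^*)=0$.

Keep $\zeta(\theta)$ fixed and vary $N$ in (23). Both $Z$ and $L_\rho(\theta;\Sigma^*,\cdot)$ are minimized at $N^*$. Differentiating there gives $\mathbb E|x_m|^2=P_m$.

*Part (iii).* Equation (23) now shows that
$$
\phi_\rho(\theta)=\widehat f_{\zeta(\theta)}(\theta)=\max_\zeta\widehat f_\zeta(\theta). \tag{24}
$$
Thus $\phi_\rho$ is convex and positively homogeneous.

Finally, consider a strategy with powers $P'_m\le P_m$, normalized as in (13). With $\rho=0$ and budgets $P'_m$, we have $f_\zeta=f$. So $\widehat f(\theta)$ is at most the value of $\phi_0(\theta)$ for those budgets.

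That value is nondecreasing in each budget. Indeed, after the substitution $N_m=\nu_m/P_m$, the budget $P_m$ enters (15) only through $J$, which is nondecreasing in it. Hence $\widehat f(\theta)\le\phi_0(\theta)$. Equality is attained by (24) and $f_\zeta\le f$. ∎

## Appendix D: Proof of Theorem 2

Call a quantity *moderate* if it is bounded by $2^{p}$, where $p$ is a fixed polynomial in the input length and $\ln(1/\epsilon)$. We first show that $\zeta(\theta)$ is stable in $\theta$, and then use this to control every cut.

**Lemma 4.** *There is a moderate $\kappa\ge1$ such that, for all $\theta,\theta'\in\Theta$ and all $T$,*
$$
|f_{\zeta(\theta)}(T)-f_{\zeta(\theta')}(T)|\le\kappa\|\theta-\theta'\|_\infty^{1/2}.
$$

*Proof:* By (17), the saddle points lie in
$$
\mathcal B=\{(\Sigma,N):\Sigma_k\succeq0,\ \operatorname{tr}\Sigma_k\le2r_k,\ \delta\le N_mP_m\le2\}.
$$
On $\mathcal B$, the operator $(-\nabla_\Sigma L_\rho,\nabla_NL_\rho)$ is strongly monotone with modulus at least $\min\{\rho,\delta\min_mP_m^2/4\}$. The gradients of $J(T)$ are moderate there.

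The level sets of $\theta$ and $\theta'$ differ on a set of $\tau$ of measure at most $\|\theta-\theta'\|_1$. So every vector-valued set function $F$ satisfies
$$
\|\widehat F(\theta)-\widehat F(\theta')\|\le2\max_T\|F(T)\|\,\|\theta-\theta'\|_1. \tag{25}
$$
The operator therefore has a moderate Lipschitz constant in $\theta$. Adding the variational inequalities at $\theta$ and $\theta'$ shows that the same is true of the saddle point.

Next, $\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}$ for $A,B\succeq0$, which controls $D_k$. The matrix $\operatorname{Cov}(w^\circ)$ and its inverse are moderate, and
$$
\delta\operatorname{Cov}(w^\circ)\preceq K_\theta\preceq2\operatorname{Cov}(w^\circ).
$$
With (25), it follows that (8) and (22) have moderate Lipschitz constants in $(D,N,\theta)$. Composing these bounds proves the lemma. ∎

### A. Accuracy and Zero Duality Gap

Let $v^*(R)$ be the right side of (18). It is nonnegative by homogeneity. For $\theta\in(0,1]^n$, the quantity $\theta^{\mathsf T}R-\widehat f(\theta)$ is at most the deficit (6). So Proposition 1(iii) gives $v^*(R)\le v(R)$. Independent inputs with empty auxiliaries give $f=c$, so $v(R)\le R(\mathcal N)$.

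Inserting a maximizer for $\rho=0$ into (16) and using (17) gives $\phi_\rho\ge\phi_0-2\rho r^2$ on $\Theta$. Hence
$$
-\psi(\theta)\le(1+\delta)v^*(R)+2\rho r^2,\qquad\theta\in\Theta. \tag{26}
$$
Also, every strategy satisfies $f(\mathcal N)\le c(\mathcal N)$. This follows from (3), because $x=x_{\mathcal N}$ and $\ell(u_k\mid x_k,y_k)\ge\ell(u_k\mid x)$.

Let $\theta$ be the point found in Step 2, and fix any $T\subseteq\mathcal N$. Put
$$
\alpha=\Big(\frac{\epsilon}{5\kappa}\Big)^2,\qquad\theta'=(1-\alpha)\theta+\alpha(1_T+\delta1_{\mathcal N})\in\Theta,
$$
and let $h(\cdot)=f_{\zeta(\theta')}(\cdot)-R(\cdot)$. By (24), $\widehat h(\theta')=\psi(\theta')$ and $\widehat h(\theta)\le\psi(\theta)$. Subadditivity of $\widehat h$ gives
$$
\psi(\theta)-\eta\le\psi(\theta')\le(1-\alpha)\psi(\theta)+\alpha\big[h(T)+\delta c(\mathcal N)\big].
$$
Rearrange, and apply Lemma 4 with $\|\theta'-\theta\|_\infty\le\alpha$. Together with (26), this yields
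$$
R(T)-f_{\zeta(\theta)}(T)\le-\psi(\theta)+\delta c(\mathcal N)+\frac\eta\alpha+\kappa\sqrt\alpha\le v^*(R)+\frac{4\epsilon}5. \tag{27}
$$

Since $f\ge f_{\zeta(\theta)}$ and $T$ was arbitrary, the output has deficit at most $v^*(R)+4\epsilon/5$. Letting $\epsilon\to0$ proves (18). Equations (26) and (27) also give $|v(R)+\psi(\theta)|\le\epsilon$.

### B. Running Time

We use the following standard result [18, Sec. 4.3]. Consider a bounded Lipschitz convex function on a convex body with known inner and outer balls. Given approximate evaluation and membership oracles, it can be minimized in oracle time polynomial in the dimension, the bit lengths of these bounds, and the number of accuracy digits.

Apply this result to the minimization over $N$ and the maximization over $\Sigma$ within $\mathcal B$, and then to the minimization over $\Theta$. All bounds are moderate, and so is $1/\eta$. By strong concavity and convexity, we also obtain the saddle point, and hence $K_\theta$, to polynomially many digits.

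Shrinking $x$ by an exponentially small amount restores the PAPCs after rounding. The conditioning bounds in Lemma 4 allow the resulting change in $f$ to be kept below $\epsilon/5$. This proves (ii).

### C. Utility Maximization

Let $\lambda$ be a Lipschitz constant of $U$ for $\|\cdot\|_\infty$. The function $v$ is convex by (18), Lipschitz by (14), and computable by the above. So we can maximize $U(R)-\lambda v(R)$ to accuracy $\epsilon$ over the box $[0,1+c(\mathcal N)]^n$, which contains $\mathcal R^{\rm pa}$.

Run Algorithm 1 at the resulting $R$. This gives a strategy and a bound $v'\le v(R)+3\epsilon$ on its deficit. The vector $R'=(R-v'1_{\mathcal N})^+$ satisfies every cut inequality with $R'(T)>0$, so $R'\in\mathcal R^{\rm pa}$ by Lemma 1. Moreover,
$$
U(R')\ge U(R)-\lambda v'\ge\max_{\mathcal R^{\rm pa}}U-(1+3\lambda)\epsilon .
$$
Rescaling $\epsilon$ proves (iii). ∎

## Appendix E: Proof of Theorem 3

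Write $C(S)=\sum_{m\in S}C_m$.

*From (19) to DDF.* Take a feasible point of (19), and let $R_k$ be the $k$-th term of its objective. The vector dirty-paper construction [19], [20] gives auxiliaries $u_k=b_k+A_kb_{<k}$ with
$$
I(u_k;y_k)-I(u_k;u_{<k})=R_k.
$$
Give the BSs empty auxiliaries. For $A\subseteq\mathcal K$ and $S\subseteq\mathcal M$,
$$
f(A\cup S)=\Big[\ell(u_A)-\sum_{k\in A}\ell(u_k\mid y_k)\Big]+\Big[C(S)+\ell(x_S\mid u_A)-\sum_{m\in S}\ln\mathrm{PW}_m\Big].
$$
The first bracket is at least $R(A)$ by the chain rule. The second is nonnegative, since $\operatorname{Cov}(x_S\mid u_A)\succeq\Omega_{S,S}$. Hence $R\in\mathcal R^{\rm pa}$.

*From DDF to (19).* Take any strategy satisfying the PAPCs, and let $\mu=\min_Sf(\mathcal K\cup S)$. We construct a feasible point of (19) with value at least $\mu$. Deleting the auxiliaries of the BSs does not decrease $f$, so we may write $u=u_{\mathcal K}$.

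We maintain numbers $a_m\ge\ell(x_m)$ and $a_k\ge\ell(u_k\mid y_k)$, initially with equality, and the submodular function
$$
F(S)=C(S)+\ell(u,x_S)-\sum_{j\in\mathcal K\cup S}a_j .
$$
Initially $\min F\ge\mu$. Let $S_1$ be a minimizer. If it is nonempty, choose $m\in S_1$ and follow this continuous path:

1. Lower $a_m$ to $\ell(x_m)$.
2. Increase $\beta$ from zero. Replace the law of $(u,x)$ by its conditional law given $\sqrt\beta\,x_m+\nu=0$, where $\nu$ is independent unit noise, and keep $a_m=\ell(x_m)$.

Conditioning preserves the PAPCs and all the inequalities for the $a_j$. The first phase raises $F$ equally on all sets containing $m$. The second leaves these values unchanged, since it does not change the law given $x_m$. On sets avoiding $m$, the function $F$ is nonincreasing along the path.

Stop as soon as some $S_2\not\ni m$ has $F(S_2)\le F(S_1)$. To see that this happens, let $\sigma^2$ be the initial variance of $x_m$ given $(u,x_{S_1\setminus\{m\}})$. In the second phase,
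$$
F(S_1)-F(S_1\setminus\{m\})\ge C_m-\ln\big(1+1/(\beta\sigma^2)\big).
$$
So we stop with $\beta\le1/(C_m\sigma^2)$.

At that point $\min F$ has not decreased, and both $S_1$ and $S_2$ are minimizers. By submodularity, so is $S_1\cap S_2\subsetneq S_1$. After at most $|\mathcal M|$ rounds, the empty set is a minimizer.

Now set
$$
\Omega=\operatorname{Cov}(x\mid u),\qquad V_k=\operatorname{Cov}(x\mid u_{<k})-\operatorname{Cov}(x\mid u_{\le k}).
$$
The inequalities $F(S)\ge F(\emptyset)$ imply all fronthaul constraints in (19). The objective equals
$$
\sum_kI(u_k;y_k\mid u_{<k})\ge\ell(u)-\sum_k\ell(u_k\mid y_k)\ge F(\emptyset)\ge\mu.
$$
This proves that the two optimal values are equal.

*Running time.* Start from the strategy given by Theorem 2(iii) for $U(R)=R(\mathcal K)$. Each round uses bisection along a monotone path and submodular minimization, which takes polynomial time [18, Ch. 10]. The norm of the inverse covariance grows by at most a factor $1+1/C_m$ per round, so all quantities stay moderate.

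If each round has accuracy $\eta$, the suboptimality of the current set at most doubles, plus $O(\eta)$. The final errors are thus at most $\eta'=2^{O(|\mathcal M|)}\eta$. Put $\omega=\eta'/\min_mC_m$, and replace $V_k$ and $\Omega$ by $(1-\omega)V_k$ and $(1-\omega)\Omega+\omega\operatorname{Diag}(\mathrm{PW})$. This preserves the powers and restores the fronthaul constraints, by concavity of $\ln\det$. The objective changes by a moderate multiple of $\omega$, so polynomially many digits suffice. ∎

## Appendix F: Proof of Proposition 2

We reduce from the NP-complete problem Exact Cover by 3-Sets [21]. An instance has $3a$ elements and a family of triples. We may assume that each element lies in some triple.

Let $\gamma=1/(18a)$ and $P=a$. Create one node without antennas for each element, and one single-antenna BS for each triple. Add links of capacity $\gamma$ from the CP to each element, and from each element to the triples containing it. A single user has one receive antenna per BS, with identity channel matrix.

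By Theorem 1 and Lemma 1, the user's largest rate is the supremum, over uplink strategies, of the minimum of $g(T)$ over cuts containing the user. By Hadamard's inequality, we may take the user's covariance to be $\operatorname{Diag}(p)$, with $\sum_mp_m\le a$. Put
$$
\alpha_m=\ln(1+p_m/N_m),\qquad\lambda_m=\ln(N_m/Q_m).
$$
Then $g(T)=c(T)+\sum_{m\notin T}(\alpha_m+\lambda_m)-\sum_m\lambda_m$.

Add an arc of capacity $\alpha_m+\lambda_m$ from BS $m$ to the user. By the max-flow min-cut theorem, the minimum of $g$ is $\sum_m(F_m-\lambda_m)$, where $F_m$ is the flow on that arc in a maximum flow.

*An exact cover exists.* On its triples, take $p_m=1$ and choose $Q_m$ so that $\alpha_m+\lambda_m=3\gamma$. Elsewhere take $p_m=0$ and $Q_m\to\infty$. The rate tends to
$$
a\ln\frac{2}{1+e^{-3\gamma}}\ge a\Big(\frac{3\gamma}2-\frac{9\gamma^2}8\Big)=\gamma\Big(\frac{3a}2-\frac1{16}\Big).
$$

*No exact cover exists.* Since $\alpha_m\le p_m/N_m\le p_m\lambda_m$, we have $F_m\le(1+p_m)\lambda_m$. Hence $F_m-\lambda_m\le F_mp_m/(1+p_m)$.

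Assign each element to a triple containing it with the largest $p_m$, and let $n_m$ be the number assigned to $m$. The rate is at most $\gamma\sum_mn_mp_m/(1+p_m)$. For $j\ge1$,
$$
\max_{p\ge0}\Big\{\frac{jp}{1+p}-\frac{3p}4\Big\}=\Big(\sqrt j-\frac{\sqrt3}2\Big)^2,
$$
and the maximum is zero for $j=0$. It equals $j/4$ for $j\in\{0,3\}$, and is less than $j/4-1/6$ for $j\in\{1,2\}$.

Without an exact cover, some $n_m$ lies in $\{1,2\}$. Since $\sum_mn_m=3a$, the rate is at most $\gamma(3a/2-1/6)$. Accuracy $\gamma/20$ distinguishes the two cases. ∎
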